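# Sharp decay rates for linearly and nonlinearly damped contraction semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chill, Paunonen, Seifert, Stahn and Tomilov deduced decay rates for $\dot x=(A-BB^*)x$ from a Hautus test or a wavepacket condition. We sharpen their resolvent bounds and determine the optimal exponent under a polynomial Hautus test. We remove their positive increase hypothesis and extend the theorem to nonlinear damping with unbounded $B$. As an application, we obtain the optimal energy decay exponent for waves in a rectangle damped on an arbitrary open part of the boundary.

## 1. Setting and previous results

We work under [C, Assumption 2.1]. Thus $X,U,V$ are complex Hilbert spaces, $A$ generates a contraction semigroup on $X$, and $D(A)\subseteq V\subseteq X$ continuously. The extension of $A$ to a map $X\to X_{-1}$ is also written $A$. We assume that

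- $B\in\mathcal L(U,X_{-1})\cap\mathcal L(U,V^*)$ and $(1-A)^{-1}BU\subseteq V$;
- $\operatorname{Re}\langle Ax,x\rangle_{V^*,V}\le0$ whenever $x\in V$ and $Ax\in V^*$.

Then $A_B=A-BB^*$, with domain $\{x\in V:Ax-BB^*x\in X\}$, generates a contraction semigroup $T_B$. We write $\langle s\rangle=(1+s^2)^{1/2}$ and, for $\operatorname{Re}\lambda>0$,
$$R_\lambda=(\lambda-A)^{-1},\qquad G(\lambda)=B^*R_\lambda B .$$

The *Hautus test* at $s\in\mathbb R$ is
$$\|x\|^2\le M(s)\|(is-A)x\|^2+m(s)\|B^*x\|^2,\qquad x\in D(A).\tag{H}$$
The *wavepacket condition* (W) at $s$ requires that $A$ be skew-adjoint and that $\|B^*x\|\ge\gamma(s)\|x\|$ on the spectral subspace of $-iA$ for the interval $(s-\delta(s),s+\delta(s))$.

**The theorem of [C].** Suppose that $\|G(1+is)\|\le\mu(s)$, that $M,m,\mu$ are bounded away from zero, and that $\gamma,\delta$ are bounded. Then (H) and (W) imply, respectively,
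$$\|(is-A_B)^{-1}\|\lesssim M\mu+m\mu^2,\qquad \|(is-A_B)^{-1}\|\lesssim\frac{\mu^2}{\gamma^2\delta^2}.\tag{1}$$
Under (H), [C, Remark 3.3] also gives the bound $M\langle s\rangle^2+m$. Suppose the bound is a continuous increasing function $N(|s|)$ of *positive increase*, meaning that $N(\lambda s)\gtrsim\lambda^\varepsilon N(s)$ for some $\varepsilon>0$, all $\lambda\ge1$ and all large $s$. Then [C, Theorem 1.1] gives $\|T_B(t)A_B^{-1}\|=O(1/N^{-1}(t))$.

**From resolvents to decay.** For bounded Hilbert space semigroups without imaginary spectrum, resolvent growth $O(|s|^\alpha)$, $\alpha>0$, is equivalent to uniform decay $O(t^{-1/\alpha})$ of classical solutions. It also implies decay $o(t^{-1/\alpha})$ of each classical solution [BT]. Rozendaal, Seifert and Stahn [RSS] obtained the rate $1/N^{-1}(t)$ under positive increase. For arbitrary $N$ there is the estimate of [BD], with a logarithmic loss, and its refinement in [RSS, Theorem 4.1]. For *normal* semigroups, [RSS, Theorem 1.1] identifies the exact rate $1/N_{\max}^{-1}(t)$, where
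$$N_{\max}(r)=\sup_{1\le s\le r}N(s)\log(r/s).$$

**Unbounded damping.** Kleinhenz and Wang [KW] improved the rates for many second-order systems by replacing (H) with a different control estimate. Paunonen, Seifert and Vanspranghe [PSV, Theorem 1.6] proved energy decay $o(t^{-2/3+\varepsilon})$ for a rectangle with Neumann damping on an arbitrary open part of the boundary. They point to $o(t^{-1})$ as the rate one may expect.

**Nonlinear damping.** Paunonen and Seifert [PS, Theorem 2.1] consider $\dot x=Ax-B\phi(B^*x)$ with bounded $B$. Here $\phi$ is monotone and Lipschitz on bounded sets, $\phi(0)=0$, and $\operatorname{Re}\langle\phi(y),y\rangle\gtrsim\min(\|y\|^2,1)$. They deduce the rate $t^{-1/\alpha}$ from $\|(is-A_B)^{-1}\|\lesssim\langle s\rangle^\alpha$ under two further assumptions: a weak observability inequality in fixed finite time, and linearity of $\phi$ at zero up to an error of order greater than $1+\alpha/2$. They dispense with these assumptions when $A$ is skew-adjoint with simple, uniformly separated eigenvalues. They leave unbounded $B$ open.

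## 2. New results

**Theorem 1 (resolvent bounds).** *Fix $s\in\mathbb R$. Either of* (H) *and* (W) *at $s$ implies $is\in\rho(A_B)$.*

*(a) Under* (H), *for every $\lambda$ with $\operatorname{Re}\lambda>0$,*
$$\|(is-A_B)^{-1}\|\le2\sqrt M+4\big(1+M|\lambda-is|^2\big)\|R_\lambda B\|^2+2m\big(1+\|G(\lambda)\|\big)^2 .$$

*(b) Under* (W), *with $g=\|G(\delta+is)\|$ and an absolute constant $C$,*
$$\|(is-A_B)^{-1}\|\le C\Big(\frac{1+g}{\delta}+\frac{(1+g)^2}{\gamma^2}\Big).$$

The bounds of [C] under (H) correspond to $\lambda=1+is$ and $\lambda=1$. Part (b) implies the second bound in (1). Theorems 2 and 5 show that both improvements can be by a power of $|s|$.

For $a,b\ge0$ and $0\le c\le2$, put $\bar c=\min(c,1)$ and
$$\kappa=\min\Big\{c,\ \frac{\bar c}{1+\bar c}(a+2-b)_+\Big\},\qquad \alpha=\max\{a+c,\ b+2\kappa\}.$$
The restriction $c\le2$ below is harmless, since $\|G(1+is)\|\lesssim\langle s\rangle^2$ always holds.

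**Theorem 2 (the optimal exponent).** *Suppose that* (H) *holds for all $s$, with*
$$M(s)\lesssim\langle s\rangle^a,\qquad m(s)\lesssim\langle s\rangle^b,\qquad\|G(1+is)\|\lesssim\langle s\rangle^c .$$
*Then $\|(is-A_B)^{-1}\|\lesssim\langle s\rangle^\alpha$. For every $(a,b,c)$, no smaller exponent is valid in general, even for skew-adjoint $A$.*

The best exponent given by [C] is $\min\{\max(a+c,b+2c),\max(a+2,b)\}$. Ours is strictly smaller exactly when $0<c<1$ and $1-c<b-a<2$. For example, for $(a,b,c)=(0,1,\frac12)$ the decay rate improves from $t^{-1/2}$ to $t^{-3/5}$.

From now on, $N:[0,\infty)\to[1,\infty)$ is an arbitrary nondecreasing function. Put
$$\Phi_N(t)=\sup_{s\ge1}s^{-1}e^{-t/N(s)} .$$
For $r\ge1$ and $t\ge0$, we have $\Phi_N(t)\le1/r$ if and only if $t\ge N_{\max}(r)$. Thus $\Phi_N$ is the rate found in [RSS] for normal semigroups.

**Theorem 3 (arbitrary resolvent growth).** *Let $\mathcal A$ generate a $C_0$-semigroup $T$ on a Hilbert space, with $K=\sup_t\|T(t)\|<\infty$. If $i\mathbb R\subseteq\rho(\mathcal A)$ and $\|(is-\mathcal A)^{-1}\|\le N(|s|)$ for all $s$, then*
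$$\|T(t)x\|\le C_K\,\Phi_N\Big(\frac{t}{80K^2}\Big)\big(\|x\|+\|\mathcal Ax\|\big),\qquad x\in D(\mathcal A),\ t\ge0 .$$
*Conversely, for every $N$ there is a system with bounded $B$ which satisfies* (H) *with $M=1$ and $m=N(|s|)$, and for which $\|(is-A_B)^{-1}\|\le N(|s|)$ and $\|T_B(t)A_B^{-1}\|\ge\Phi_N(t)/3$.*

The rate is therefore optimal for every $N$, up to the constants $C_K$ and $80K^2$.

**Theorem 4 (nonlinear damping).** *Suppose that $i\mathbb R\subseteq\rho(A_B)$ and $\|(is-A_B)^{-1}\|\le N(|s|)$ for all $s$. Let $\psi$ be convex on $[0,\infty)$, with $\psi(0)=0$ and $0<\psi(q)\le q$ for $q>0$. Let $x:[0,\infty)\to X$ be $L$-Lipschitz with $\|x(0)\|\le L$, where $L>0$, and let $u\in L^2_{\rm loc}([0,\infty);U)$. Assume that almost everywhere*
$$\dot x=Ax+Bu,\qquad-\operatorname{Re}\langle u,B^*x\rangle\ge\psi\big(\|u\|^2+\|B^*x\|^2\big).\tag{2}$$
*Then, for $r\ge1$,*
$$\|x(t)\|\le\frac{16L}{r}\quad\text{whenever}\quad t\ge100\int_1^r\Theta(s)\frac{ds}{s},\qquad\text{where }\ \Theta(s)=\frac{L^2s^{-2}}{\psi\big(L^2s^{-2}/N(s)\big)} .$$

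*In particular, suppose that $N(s)\lesssim\langle s\rangle^\alpha$ for some $\alpha\ge0$, and replace the inequality in (2) by*
$$\mathcal D:=-\operatorname{Re}\langle u,B^*x\rangle\ge0,\qquad\|u\|^2+\|B^*x\|^2\lesssim\mathcal D+\mathcal D^{2/(p+1)}\tag{3}$$
*for some $p\ge1$. If $\sigma:=p-1+\alpha(p+1)/2>0$, then $\|x(t)\|=O(t^{-1/\sigma})$, uniformly for fixed $L$. The exponent in this uniform estimate is optimal.*

For $u=-\phi(B^*x)$ with $\phi$ monotone, every $C^1$ solution is Lipschitz. Indeed, (4) below shows that $\|x(t+h)-x(t)\|$ is nonincreasing in $t$. Theorem 4 is an a priori estimate; for general existence results see [HP].

In the setting of [PS], $B^*x$ stays bounded, so (3) holds with $p=1$. Theorem 4 thus removes both further assumptions of [PS]. It also allows unbounded $B$ and damping that degenerates at zero.

Under positive increase, $N_{\max}(r)\le\int_1^rN(s)\,ds/s\lesssim N(r)$, and constant rescalings of $t$ do not change the order of $N^{-1}(t)$ [RSS, Proposition 2.2]. Hence Theorems 1 and 3 contain [C, Theorem 1.1]. Theorem 4 extends its rate to all feedbacks satisfying (2) with linear $\psi$.

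**Theorem 5 (the rectangle).** *Let $\Omega\subset\mathbb R^2$ be a rectangle. Let $0\le\beta\in L^\infty(\partial\Omega)$ be bounded away from zero on a nonempty open set $\Gamma\subseteq\partial\Omega$. Consider*
$$w_{tt}=\Delta w\ \text{ in }\Omega,\qquad\partial_nw=-\beta^2\varphi(w_t)\ \text{ on }\partial\Omega,$$
*with data $w_0,w_1\in H^1(\Omega)$ such that $\Delta w_0\in L^2(\Omega)$ and $\partial_nw_0=-\beta^2\varphi(w_1)$. Let $E(t)=\frac12\int_\Omega(|\nabla w|^2+|w_t|^2)$.*

*(a) If $\varphi(r)=r$, then $E(t)=o(t^{-1})$. The exponent is optimal when $\beta$ is the indicator function of one side.*

*(b) Let $\varphi:\mathbb R\to\mathbb R$ be continuous and nondecreasing, with $\min(|r|,|r|^p)\lesssim|\varphi(r)|\lesssim\max(|r|,|r|^{1/p})$ for some $p\ge1$. Then $E(t)=O(t^{-1/p})$ for real data.*

## 3. Resolvent estimates

We use the following facts from [C, Lemma 2.2 and its proof, Lemmas 2.9 and 2.10]. If $x\in X$, $u\in U$ and $Ax+Bu\in X$, then $x\in V$ and
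$$\operatorname{Re}\langle Ax+Bu,x\rangle\le\operatorname{Re}\langle u,B^*x\rangle.\tag{4}$$
Moreover,
$$\|R_\lambda B\|^2\le\|G(\lambda)\|/\operatorname{Re}\lambda.\tag{5}$$
If $is-A_B$ is bounded below, it is invertible. If $A$ is skew-adjoint, then $(R_\lambda B)^*=B^*(\bar\lambda+A)^{-1}$. Since $(\lambda-A)(\bar\lambda+A)^{-1}$ is unitary, in that case $\|B^*R_\lambda\|=\|R_\lambda B\|$.

We also use the resolvent identities
$$R_\lambda B=\big(I+(\zeta-\lambda)R_\lambda\big)R_\zeta B,\qquad G(\lambda)=G(\zeta)+(\zeta-\lambda)B^*R_\zeta R_\lambda B.\tag{6}$$

The next lemma removes the additional hypotheses of [C, Lemma 2.11(b)].

**Lemma 6.** *Let $is\in\rho(A_B)$ and $\|(is-A_B)^{-1}\|\le N_0$. If $x,f\in X$ and $u\in U$ satisfy $(is-A)x=f+Bu$, then*
$$\|x\|\le N_0\|f\|+\sqrt{N_0}\,\|u+B^*x\| .$$

*Proof.* Put $Q=(is-A_B)^{-1}$, $v=u+B^*x$ and $z=x-Qf$. Then $(is-A+BB^*)z=Bv$. For $\eta\in X$, the vector $\xi=z+Q\eta$ satisfies $A\xi+B(v-B^*\xi)=is\xi-\eta$. By (4),
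$$-\operatorname{Re}\langle\eta,z+Q\eta\rangle\le\operatorname{Re}\langle v-B^*\xi,B^*\xi\rangle\le\tfrac14\|v\|^2 .$$
For $\eta=-z/(2N_0)$, the left side is at least $\|z\|^2/(4N_0)$. Hence $\|z\|\le\sqrt{N_0}\|v\|$. ∎

**Proof of Theorem 1.** (a) We use the correction term from [C, Theorem 3.2], with a free spectral parameter. Let $x\in D(A_B)$, $f=(is-A_B)x$ and $y=B^*x$. By (4), $\|y\|^2\le\|f\|\|x\|$. The vector $x_1=x+R_\lambda By$ satisfies
$$(is-A)x_1=f+(is-\lambda)R_\lambda By\in X,\qquad B^*x_1=(I+G(\lambda))y .$$
So $x_1\in D(A)$. Applying (H) to $x_1$ gives $\|x\|\le\sqrt M\|f\|+k\|y\|$, where
$$k=\big(1+\sqrt M|\lambda-is|\big)\|R_\lambda B\|+\sqrt m\big(1+\|G(\lambda)\|\big).$$
Since $k\|y\|\le\frac12\|x\|+\frac12k^2\|f\|$, we obtain $\|x\|\le(2\sqrt M+k^2)\|f\|$. This proves (a).

(b) Let $\lambda=\delta+is$, $x\in D(A)$ and $f=(is-A)x$. Decompose $x=x_0+x_\infty$ orthogonally, with $x_0$ in the spectral subspace in (W). Then $\|x_\infty\|\le\|f\|/\delta$ and $\|(\lambda-A)x_\infty\|\le2\|f\|$. By (5),
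$$\|B^*x_\infty\|\le2\|B^*R_\lambda\|\|f\|\le2\sqrt{g/\delta}\,\|f\| .$$
As $\gamma\|x_0\|\le\|B^*x\|+\|B^*x_\infty\|$, condition (H) holds with
$$M=\delta^{-2}+\frac{8g}{\gamma^2\delta},\qquad m=2\gamma^{-2}.$$
Now apply (a), noting that
$$\sqrt M\le\frac{1+2g}{\delta}+\frac1{\gamma^2},\qquad(1+M\delta^2)\|R_\lambda B\|^2\le\frac{2g}{\delta}+\frac{8g^2}{\gamma^2}.\qquad∎$$

For bounded $\delta$, (5) and (6) with $\zeta=1+is$ give $g\lesssim\mu/\delta$. So (b) does imply the second bound in (1).

## 4. Proof of Theorem 2

### The upper bound

We apply Theorem 1(a) and (5). If $\kappa=c$, take $\lambda=1+is$. If $\kappa<c$ and $c>1$, take $\lambda=1$, which gives the exponent $\max(a+2,b)=b+2\kappa$.

Suppose now that $\kappa<c\le1$. By (6) with $\zeta=1$, the function $G$ is holomorphic and $O(|\lambda|^2)$ on $\operatorname{Re}\lambda\ge1$. The function $\lambda^{-c}G(\lambda)$ is bounded on the boundary of this half-plane. By the Phragmén–Lindelöf principle, $\|G(\lambda)\|\lesssim|\lambda|^c$ on the whole half-plane.

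Take the real point
$$\lambda=\langle s\rangle^\theta,\qquad\theta=\frac\kappa c=\frac{(a+2-b)_+}{1+c}\in[0,1).$$
Then $|\lambda-is|\le2\langle s\rangle$ and $\|R_\lambda B\|^2\lesssim\lambda^{c-1}$. The three terms in Theorem 1(a) have exponents at most
$$a/2,\qquad a+2-\theta(1-c),\qquad b+2c\theta=b+2\kappa .$$
The second is at most the third, because $\theta(1+c)\ge a+2-b$. All three are therefore at most $\alpha$.

### Optimality

For each $S\in\{4,8,16,\dots\}$ we choose finitely many distinct real frequencies $\omega_0=S,\omega_1,\dots$ and weights $w_j>0$. They define a finite-dimensional system with scalar input:
$$A_S=\operatorname{diag}(i\omega_j),\qquad B_Su=(\sqrt{w_j}\,u)_j,\qquad G_S(\lambda)=\sum_j\frac{w_j}{\lambda-i\omega_j}.$$

*Case 1: $\alpha=a+c$.* Put $d=S^{-a/2}$. Use the frequencies $\pm S$ and $\pm(S+d)$, all with weight $S^c$.

In the remaining cases $\alpha=b+2\kappa$. Put $d=1$, $w_0=S^{-b}$, $w=S^\kappa$ and $\eta_n=\sum_{l=n}^{2n-1}1/l\in[\frac12,1]$.

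*Case 2: $\kappa=0$.* Use only $\omega_0$.

*Case 3: $0<\kappa\le1$.* Let $n=\lceil S^{\kappa/\bar c}\rceil\le S$. Add the integer frequencies $-l$ for $n\le l<2n$, with weight $w$. Add also the integer frequencies $l$ for $S^2\le l<2S^2$, with weight $w\eta_n/\eta_{S^2}\in[w/2,2w]$.

*Case 4: $\kappa>1$.* Here $\bar c=1$. Let $n=\lceil S^{2-\kappa}\rceil\le S$. Add the integer frequencies $\pm(S+l)$ for $n\le l<2n$, with weight $w$.

In every case the frequencies are $d$-separated. All constants below are independent of $S$.

**Step 1: the Hautus test.** Let $f=(is-A_S)x$. If $s$ has distance at least $1$ from all frequencies, then $\|x\|\le\|f\|$. Otherwise let $\omega_j$ be a nearest frequency, so that $|s-\omega_k|\ge|\omega_k-\omega_j|/2$ for all $k$. Estimate the coordinates $x_k$, $k\ne j$, by $f$, and apply Cauchy–Schwarz to $\sqrt{w_j}x_j=B_S^*x-\sum_{k\ne j}\sqrt{w_k}x_k$. This gives
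$$\|x\|^2\le\Big(\frac4{d^2}+\frac{8\nu_j}{w_j}\Big)\|f\|^2+\frac2{w_j}|B_S^*x|^2,\qquad\nu_j=\sum_{k\ne j}\frac{w_k}{(\omega_k-\omega_j)^2}.$$

In Case 1, $\langle s\rangle\asymp S$, $w_j\ge1$ and $\nu_j/w_j\le3d^{-2}=3S^a$.

In the other cases, if $j\ne0$ then $w_j\ge\frac12$ and all weights are at most $4w_j$, so both coefficients are bounded. If $j=0$, then $\langle s\rangle\asymp S$ and $1/w_0=S^b$. We have $\nu_0=0$ in Case 2, $\nu_0\lesssim wn/S^2$ in Case 3, and $\nu_0\lesssim w/n$ in Case 4. In the last two cases, the definition of $\kappa$ gives
$$\nu_0\lesssim S^{\kappa+\kappa/\bar c-2}\le S^{a-b}.$$
Thus (H) holds with $M\lesssim\langle s\rangle^a$ and $m\lesssim\langle s\rangle^b$.

**Step 2: the transfer function.** Let $\lambda=1+is$. In Cases 2–4 the term $j=0$ of $G_S(\lambda)$ has modulus at most $1$, which settles Case 2. Let $\sum'$ run over $j\ne0$ in Cases 3 and 4, and over all $j$ in Case 1. Let $\omega_*$ be the smallest $|\omega_j|$ occurring in this sum.

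By construction, $\sum'w_j/\omega_j=0$. Hence, if $|\lambda|\le\omega_*/2$,
$$\Big|{\sum}'\frac{w_j}{\lambda-i\omega_j}\Big|=\Big|{\sum}'\frac{\lambda w_j}{i\omega_j(\lambda-i\omega_j)}\Big|\le2|\lambda|{\sum}'\frac{w_j}{\omega_j^2}.$$
The last sum is $O(S^{c-2})$ in Case 1, $O(w/n)=O(n^{\bar c-1})$ in Case 3, and $O(wn/S^2)=O(1)$ in Case 4. In these cases, respectively, $|\lambda|\le S$, $|\lambda|\le n$ and $c>1$. So the right side is $O(|\lambda|^c)$.

If $|\lambda|>\omega_*/2$, we sum absolute values. This gives at most $4S^c$ in Case 1. In Cases 3 and 4 it gives $O(w\log S)$, since the frequencies are $O(S^2)$ distinct integers. There $w\le\omega_*^c$ and $\log S\lesssim\log\omega_*$. Altogether,
$$|G_S(1+is)|\lesssim\langle s\rangle^c\log(2+|s|),\tag{7}$$
and the logarithm is absent in Cases 1 and 2.

**Step 3: a large resolvent.** In Case 2 the damped resolvent at $iS$ has norm $S^b$. In the other cases put $h(s)=\sum_{j\ne0}w_j/(\omega_j-s)$. In Cases 1, 3 and 4, respectively,
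$$h(S)\ge\frac{S^c}{2d},\qquad h(S)\ge w\sum_{l=n}^{2n-1}\Big(\frac1l-\frac1{l+S}\Big)\ge\frac w6,\qquad h(S)=w\sum_{l=n}^{2n-1}\Big(\frac1l-\frac1{l+2S}\Big)\ge\frac w4 .$$
Thus $h(S)^2/w_0\gtrsim S^\alpha$ and $w_0/h(S)\le6$.

The function $h$ increases to $+\infty$ between $S$ and the next larger frequency. This interval therefore contains a point $s_S$ with
$$\frac{w_0}{s_S-S}=h(s_S)\ge h(S).$$
In particular $S<s_S\le S+6$ and $G_S(is_S)=0$. The vector $x=(is_S-A_S)^{-1}B_S1$ satisfies
$$B_S^*x=0,\qquad\|x\|^2\ge\frac{w_0}{(s_S-S)^2}\ge\frac{h(S)^2}{w_0}.$$
Lemma 6 with $f=0$ and $u=1$ shows that the damped resolvent at $is_S$ has norm $\gtrsim S^\alpha$.

**Step 4: the direct sum.** Let $A=\bigoplus A_S$, $B=\bigoplus B_S$ and $U=\ell^2$. Give $V=\{x\in X:(B_S^*x_S)_S\in\ell^2\}$ the graph norm. By (7) at $s=0$ and (5), the operators $G_S(1)$, $(1-A_S)^{-1}B_S$ and $B_S^*(1-A_S)^{-1}$ are uniformly bounded. Hence $D(A)\subseteq V$, $B\in\mathcal L(U,X_{-1})\cap\mathcal L(U,V^*)$ and $R_1BU\subseteq V$. Truncations to finitely many blocks converge in $V$, so $\operatorname{Re}\langle Ax,x\rangle_{V^*,V}$ can be computed blockwise and vanishes.

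The standing assumptions thus hold, $A$ is skew-adjoint, and Steps 1–3 pass to the direct sum. If $c=0$, only Cases 1 and 2 occur, and we are done. If $c>0$, perform the construction with $c'\in(0,c)$ in place of $c$. This absorbs the logarithm in (7). Since $\alpha$ is continuous in $c$, taking $c'$ close to $c$ rules out any given exponent smaller than $\alpha$. ∎

## 5. Proof of Theorem 3

We combine a time cutoff with Plancherel's theorem, an idea used for observability in [BZ, Mi]. For an interval $I=[t_0,t_0+\tau]$, let
$$\chi(t)=\sqrt{2/\tau}\,\sin\big(\pi(t-t_0)/\tau\big)\mathbf 1_I(t).$$
Then $\|\chi\|_2=1$, $\|\chi'\|_2=\pi/\tau$ and $\chi^2\le2/\tau$. If $x(\cdot)$ is Lipschitz on $I$ and $z=\chi x$, then $z\in H^1(\mathbb R;X)$. With the unitary Fourier transform, for $r>0$,
$$\|z\|_2\le\|\hat z\|_{L^2(-r,r)}+r^{-1}\big(\|\chi'x\|_2+\|\chi\dot x\|_2\big).\tag{8}$$

**Step 1: one time step.** Take $t_0=0$ and $x(t)=T(t)x$, where $x\in D(\mathcal A)$. Then $(is-\mathcal A)\hat z=\widehat{\chi'x}$ and $\|T(\tau)x\|\le K\|z\|_2$. For $r\ge1$, (8) gives
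$$\|T(\tau)x\|\le K^2\Big(\frac{2\pi N(r)}\tau\|x\|+\frac1r\|\mathcal Ax\|\Big).$$
Put $K_1=8K^2$. For $\rho\ge1/K_1$, let $\tau(\rho)=2\pi K_1N(K_1\rho)$. Then
$$\|T(\tau(\rho))x\|\le\tfrac18\big(\|x\|+\rho^{-1}\|\mathcal Ax\|\big).$$
Since $T$ commutes with $\mathcal A$, induction yields
$$\|T(j\tau(\rho))x\|\le8^{-j}\sum_{k=0}^j\binom jk\rho^{-k}\|\mathcal A^kx\|,\qquad x\in D(\mathcal A^j).\tag{9}$$

**Step 2: decomposition of the initial value.** Let $P_\rho=\rho(\rho-\mathcal A)^{-1}$. We have $\|P_\rho^n\|\le K$ and $\mathcal AP_\rho=\rho(P_\rho-I)$. Consequently
$$\|\mathcal A^kP_\rho^n\|\le K(2\rho)^k\quad(0\le k\le n),\qquad\|x-P_\rho^nx\|\le nK\rho^{-1}\|\mathcal Ax\|.\tag{10}$$
Assume $\|x\|+\|\mathcal Ax\|\le1$, fix $r\ge1$, and let $J=\lfloor\log_2r\rfloor$. For $0\le j\le J$ set
$$\rho_j=2^{-j}r/K_1,\qquad y_j=P_{\rho_j}^jx,\qquad x_j=y_j-y_{j+1},$$
where $y_{J+1}=0$. Then $x=\sum_{j=0}^Jx_j$ and $x_j\in D(\mathcal A^j)$. Moreover,
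$$\|\mathcal A^kx_j\|\le3K(j+1)\rho_j^{-1}(2\rho_j)^k,\qquad0\le k\le j.\tag{11}$$
For $k\ge1$, this follows by letting one factor $\mathcal A$ act on $x$ and using the first bound in (10). For $k=0$ and $j<J$, use the second bound in (10). For $k=0$ and $j=J$, use $\|y_J\|\le K$ and $\rho_J\le1$.

**Step 3: summation.** By (9) and (11),
$$\|T(j\tau(\rho_j))x_j\|\le3K(j+1)\rho_j^{-1}(3/8)^j=\frac{3KK_1}{r}(j+1)(3/4)^j .$$
Also,
$$j\tau(\rho_j)=2\pi K_1\,jN(2^{-j}r)\le\frac{2\pi K_1}{\log2}N_{\max}(r)\le80K^2N_{\max}(r).$$
Summing over $j$ gives $\|T(t)x\|\le C_K/r$ for all $t\ge80K^2N_{\max}(r)$. Choosing $1/r=\Phi_N(t/(80K^2))$ proves the upper bound.

**Step 4: optimality.** On $X=U=L^2(1,\infty)$, let $A$ and $B$ be multiplication by $i(\xi+1)$ and by $N(\xi)^{-1/2}$. Where $\xi>|s|$ we have $|\xi+1-s|\ge1$, and where $\xi\le|s|$ we have $N(\xi)\le N(|s|)$. This proves both the Hautus test and the resolvent bound. Finally, since $N$ is nondecreasing,
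$$\|T_B(t)A_B^{-1}\|\ge\operatorname*{ess\,sup}_{\xi>1}\frac{e^{-t/N(\xi)}}{3\xi}=\frac{\Phi_N(t)}3 .\qquad∎$$

## 6. Proof of Theorem 4

The use of convexity and Jensen's inequality goes back to Lasiecka and Tataru [LT]. Here we apply it on time intervals whose length depends on the current size of the solution.

By the closed graph theorem, $R_1B\in\mathcal L(U,V)$. Hence $x=R_1(x-\dot x)+R_1Bu$ is locally square integrable in $V$. Put $y=B^*x$ and $q=\|u\|^2+\|y\|^2$. By (2) and (4),
$$\frac d{dt}\|x\|^2\le-2\psi(q).$$
So $\|x(t)\|$ is nonincreasing. If $\bar q$ is the mean of $q$ over $[t_0,t_0+\tau]$, Jensen's inequality gives
$$\psi(\bar q)\le\frac{\|x(t_0)\|^2}{2\tau}.\tag{12}$$

Let $z=\chi x$ as in Section 5. Its Fourier transform is a Bochner integral in $V$, and
$$(is-A)\hat z=\widehat{\chi'x}+B\widehat{\chi u},\qquad B^*\hat z=\widehat{\chi y}.$$
Applying Lemma 6 at each $s\in[-r,r]$, we get
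$$\|\hat z\|_{L^2(-r,r)}\le N(r)\|\chi'x\|_2+\sqrt{N(r)}\,\|\chi(u+y)\|_2 .$$
We have $\|\chi(u+y)\|_2^2\le4\bar q$ and $\|z\|_2\ge\|x(t_0+\tau)\|$. Thus (8) yields, for $r\ge1$,
$$\|x(t_0+\tau)\|\le\frac{2\pi N(r)}\tau\|x(t_0)\|+2\sqrt{N(r)\bar q}+\frac Lr.\tag{13}$$

Suppose that $\|x(t_0)\|\le8L/r$, and choose $\tau=64\Theta(r)$. Since $\psi(q)\le q$, we have $\Theta\ge N$, so the first term in (13) is at most $L/r$. By (12),
$$\psi(\bar q)\le\tfrac12\psi\big(L^2r^{-2}/N(r)\big).$$
As $\psi$ is increasing, $N(r)\bar q\le L^2/r^2$. We have proved
$$\|x(t_0)\|\le8L/r\quad\Longrightarrow\quad\|x(t_0+64\Theta(r))\|\le4L/r .$$

The function $\Theta$ is nondecreasing, because $N$ and $q\mapsto\psi(q)/q$ are. Applying the implication with $r=8,16,\dots$ shows that $\|x(t_n)\|\le2^{-n}L$, where
$$t_n=64\sum_{k=0}^{n-1}\Theta(2^{k+3})\le\frac{64}{\log2}\int_8^{2^{n+3}}\Theta(s)\frac{ds}s .$$
For $r\ge8$, choose $n$ with $2^{n+3}\le r<2^{n+4}$, and note that $64/\log2<100$. For $r<8$ the assertion follows from $\|x(t)\|\le L$. This proves the general estimate.

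Under (3), let $\psi$ be the inverse of the concave function $\mathcal D\mapsto C(\mathcal D+\mathcal D^{2/(p+1)})$, with $C\ge1$ large. Then (2) holds, and $\psi(q)\gtrsim q^{(p+1)/2}$ on bounded sets. Hence $\Theta(s)\lesssim s^\sigma$ for $s\ge1$, which gives the rate $t^{-1/\sigma}$.

For optimality, take $X=U=\ell^2$ and
$$A=\operatorname{diag}(i2^k),\qquad B=\operatorname{diag}(2^{-k\alpha/2}),\qquad u=-\min(\|y\|,1)^{p-1}y .$$
The resolvent bound and (3) hold. The solution with $x(0)=2^{-k}e_k$ is $2$-Lipschitz and satisfies
$$\frac d{dt}\|x\|=-2^{-k\alpha(p+1)/2}\|x\|^p\ge-2^{-k(\sigma+1)} .$$
At $t=2^{k\sigma-1}$ its norm is therefore at least $2^{-k-1}\asymp t^{-1/\sigma}$. ∎

## 7. Proof of Theorem 5

Let $\Omega=(0,\ell_1)\times(0,\ell_2)$. Let $\Lambda\ge0$ be the Neumann Laplacian, also regarded as a map $H^1\to(H^1)^*$, and let $\operatorname{tr}$ be the boundary trace. Give $H^1/\mathbb C$ the norm $\|\nabla w\|_{L^2}$ and set
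$$X=(H^1/\mathbb C)\times L^2,\qquad V=(H^1/\mathbb C)\times H^1,\qquad U=L^2(\partial\Omega),$$
$$A(w,v)=(v,-\Lambda w),\qquad B^*(w,v)=\beta\operatorname{tr}v .$$
Then $A$ is skew-adjoint and $\operatorname{Re}\langle Ax,x\rangle_{V^*,V}=0$ on $V$. Also $R_\lambda Bu=(w,\lambda w)\in V$, where $w=(\lambda^2+\Lambda)^{-1}\operatorname{tr}^*\beta u$. So the standing assumptions hold, and
$$G(\lambda)=\lambda\,\beta\operatorname{tr}(\lambda^2+\Lambda)^{-1}\operatorname{tr}^*\beta .$$

**Step 1: a trace estimate.** Uniformly in $r\in\mathbb R$,
$$\|\operatorname{tr}v\|\lesssim\|(1+|\Lambda-r|)^{1/2}v\|,\qquad v\in H^1.\tag{14}$$
To see this, expand $v$ in the normalised cosine basis, with coefficients $v_{jk}$ and eigenvalues $\lambda_{jk}=(\pi j/\ell_1)^2+(\pi k/\ell_2)^2$. On either side $\xi_1\in\{0,\ell_1\}$, the squared norm of the trace is at most $C\sum_k(\sum_j|v_{jk}|)^2$. Now use Cauchy–Schwarz in $j$ and
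$$\sup_{k,r}\sum_{j\ge0}\frac1{1+|\lambda_{jk}-r|}<\infty .$$
This supremum is finite because $|j^2-\theta|\ge(j-\sqrt{\theta_+})^2$ for all real $\theta$. The other two sides are treated in the same way.

**Step 2: the wavepacket condition.** Tenenbaum and Tucsnak [TT] proved that, for every rectangle, every nonempty open $\Gamma\subseteq\partial\Omega$ and every $\tau>0$,
$$\|v\|^2\le C\int_0^\tau\|e^{it\Lambda}v\|_{L^2(\Gamma)}^2\,dt,\qquad v\in D(\Lambda).\tag{15}$$

Put $\delta=\varepsilon/\langle s\rangle$, where $\varepsilon\le\frac13$ and $2\varepsilon$ is less than the first positive eigenvalue of $\Lambda^{1/2}$. The space $X$ has an orthogonal basis of eigenvectors of $A$. It consists of $(0,1)$, with eigenvalue $0$, and of vectors $(e/(i\omega),e)$, with eigenvalue $i\omega$, where $\omega\in\mathbb R\setminus\{0\}$ and $\Lambda e=\omega^2e$.

The frequencies $\omega$ in $(s-\delta,s+\delta)$ are all positive, all negative, or all zero. They satisfy $|\omega^2-s^2|\le3\varepsilon$. Hence a wavepacket $x=(w,v)$ has $\|x\|^2\le2\|v\|^2$, and (14) with $r=s^2$ gives
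$$\|\operatorname{tr}(e^{it(\Lambda-s^2)}v-v)\|\le C\varepsilon\|v\|,\qquad0\le t\le1 .$$
By (15), $\|v\|\le C\|v\|_{L^2(\Gamma)}+C\varepsilon\|v\|$, with $C$ independent of $s$ and $\varepsilon$. Fix $\varepsilon$ small enough to absorb the last term. Then (W) holds with this $\delta$ and a constant $\gamma>0$.

**Step 3: the resolvent.** For $\lambda=\delta+is$ and real $\omega$,
$$|\lambda^2+\omega^2|=|\lambda-i\omega||\lambda+i\omega|\ge\max\{|\omega^2-s^2|,\ \delta|\lambda|\}\gtrsim1+|\omega^2-s^2| .$$
Using (14) and its adjoint, we obtain $g=\|G(\lambda)\|\lesssim\langle s\rangle$. Theorem 1(b) now gives
$$\|(is-A_B)^{-1}\|\lesssim\langle s\rangle^2,\qquad s\in\mathbb R.$$
In the linear case the data lie in $D(A_B)$, so [BT] yields $E(t)=o(t^{-1})$.

**Step 4: optimality.** Let $\beta$ be the indicator function of the side $\xi_1=0$. For $k\ge1$ put
$$w=\sin\frac{\pi\xi_1}{2\ell_1}\cos\frac{\pi k\xi_2}{\ell_2},\qquad s_k^2=\Big(\frac\pi{2\ell_1}\Big)^2+\Big(\frac{\pi k}{\ell_2}\Big)^2,\qquad x=(w,is_kw).$$
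Then $B^*x=0$ and $(is_k-A)x=Bu$, where $u=\partial_nw$ is supported on the damped side. Since $\|u\|\asymp1$ and $\|x\|\asymp s_k$, Lemma 6 gives $\|(is_k-A_B)^{-1}\|\gtrsim s_k^2$. By [BT] and uniform boundedness, no better decay exponent holds for all classical solutions.

**Step 5: nonlinear damping.** On the real energy space, consider the operator
$$(w,v)\mapsto\big(v,\,-\Lambda w-\operatorname{tr}^*\beta^2\varphi(\operatorname{tr}v)\big)$$
with its maximal domain in $V$. It is dissipative by (4). It is maximal dissipative because the equation $v+\Lambda v+\operatorname{tr}^*\beta^2\varphi(\operatorname{tr}v)=F$ is solvable for every $F\in(H^1)^*$, by the Minty–Browder theorem. Our data lie in its domain, so the solution $x=(w,w_t)$ is globally Lipschitz in $X$ [Br, Théorème 3.1].

In particular $w_t$ is bounded in $H^1$. Hence $u=-\beta\varphi(\operatorname{tr}w_t)$ is bounded in $U$, and $\dot x=Ax+Bu$. The assumptions on $\varphi$ give
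$$r^2+\varphi(r)^2\lesssim r\varphi(r)+(r\varphi(r))^{2/(p+1)},\qquad r\in\mathbb R .$$
Take $r=\operatorname{tr}w_t$, multiply by $\beta^2$, integrate over $\partial\Omega$ and use Hölder's inequality. This proves (3). Theorem 4 applies with $\alpha=2$ and $\sigma=2p$, so $E(t)=\frac12\|x(t)\|^2=O(t^{-1/p})$. ∎
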